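\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\rk}{\mathrm{rk}}

\title[Bass note spectra in two and more variables]{Bass note spectra of binary forms with repeated roots and of forms in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the spectrum of a real binary form is an interval unless the form is, up to sign, a power of an indefinite quadratic form. This removes the hypothesis on the discriminant from a theorem of Kotsovolis. We also extend his theorem to $k$ variables: the spectrum is an interval for every decomposable form of non-zero discriminant and degree $n>(k+1)^2/4$, and for almost every form of degree $n\geq 9k$. Finally, every form whose star body has finite volume has an interval at the bottom of its spectrum.
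\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $k\geq2$ and a non-zero real form $P$ of degree $n\geq 1$ in $k$ variables. Every unimodular lattice $\Lambda\subset\R^k$ has a minimum
$$m(\Lambda)=\inf_{v\in\Lambda\setminus 0}|P(v)|.$$
\begin{itemize}
\item Which real numbers occur as $m(\Lambda)$?
\item Which of them occur in a small neighborhood of a given lattice?
\end{itemize}
These questions belong to Mahler's theory of star bodies \cite{Mahler}. The set $\Spec(P)$ of all values of $m$ is also one of the bass note spectra of Sarnak's lectures \cite{Sarnak}. It has a largest element $M_P$, and a lattice attaining $M_P$ is called \textit{extremal}. We say that $P$ is \textit{isotropic} if it vanishes at a non-zero real vector. Otherwise $m$ is continuous and positive, which settles the first question.

\begin{thm}[Mahler; see {\cite[Section 2]{Kotsovolis}}]\label{anisotropic}
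If $P$ is not isotropic, then $\Spec(P)=(0,M_P]$.
\end{thm}

For isotropic forms $m$ is only upper semicontinuous, and gaps can appear. The classical example is the Markoff spectrum $\mathcal M=\Spec(xy)$, which is discrete above $1/3$ and contains an interval $[0,c]$ by a theorem of Hall (see \cite{CF}). Mordell \cite{Mordell} found $M_P$ for binary cubic forms, and Davenport \cite{Davenport} showed that it is not isolated. Kotsovolis then proved the following general result.

\begin{thm}[Kotsovolis \cite{Kotsovolis}]\label{old}
An isotropic binary form with degree $n\geq3$ and non-zero discriminant has $M_P>0$ and $\Spec(P)=[0,M_P]$.
\end{thm}

As he points out, the form $x^2y^2$ shows that some hypothesis is needed. Our first result is that examples of this kind are the only ones.

\begin{thm}\label{binary}
Let $P$ be any isotropic binary form of degree $n$.
\begin{enumerate}
\item If $P$ has a real linear factor of multiplicity greater than $n/2$, then $\Spec(P)=\{0\}$.
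\item If $P=\pm Q^{n/2}$ for a quadratic form $Q$ of discriminant $D>0$, then $\Spec(P)=\{(t\sqrt D)^{n/2}:t\in\mathcal M\}$.
\item In every other case, $M_P>0$ and $\Spec(P)=[0,M_P]$.
\end{enumerate}
\end{thm}

The content lies in the third case. It includes forms such as $y^2(x^2-y^2)$, which have a real factor of multiplicity exactly $n/2$. Their star body $\{|P|\leq1\}$ has infinite area and $m$ vanishes almost everywhere, as for $xy$, and yet the spectrum has no gaps.

We next turn to forms in more variables, where we answer both questions at once. Say that $P$ has the \textit{intermediate value property} if $m(U)$ is an interval, possibly a single point, for every connected open set $U$ of unimodular lattices. For isotropic $P$ this means that all of $[0,m(\Lambda)]$ is attained in every neighborhood of every lattice $\Lambda$. In particular it implies $\Spec(P)=[0,M_P]$.

A form is \textit{decomposable} if it is a product $L_1\cdots L_n$ of complex linear forms, as every binary form is. It has \textit{non-zero discriminant} if any $k$ of the $L_i$ are linearly independent.

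\begin{thm}\label{decomposable}
Let $P$ be a real decomposable form of degree $n$ in $k$ variables. Assume one of the following:
\begin{enumerate}
\item[(i)] $P$ has non-zero discriminant, and $n$ is not a product $ab$ of positive integers with $a+b\leq k+1$;
\item[(ii)] every prime factor of $n$ is greater than $k$.
\end{enumerate}
Then $P$ has the intermediate value property, so $\Spec(P)$ is an interval. In case {\rm(i)} we also have $M_P>0$.
\end{thm}

The condition on $n$ in (i) holds whenever $n>(k+1)^2/4$. For $k=2$ it reads $n\geq3$, and we recover Theorem \ref{old}. For $k=3$ it reads $n\geq5$, and Proposition \ref{quartic} shows that the intermediate value property can fail when $n=4$.

When $k\geq 3$, most forms are not decomposable. For these we prove a metric statement. It concerns every lattice, including the extremal ones, which depend on the form.

\begin{thm}\label{generic}
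Let $n\geq9k$. Lebesgue almost every real form $P$ of degree $n$ in $k$ variables has the intermediate value property and satisfies $M_P>0$. Hence $\Spec(P)=[0,M_P]$ for almost every isotropic $P$.
\end{thm}

Kotsovolis suggests that Theorem \ref{old} is explained by the finiteness of the volume $V_P$ of $\{|P|\leq1\}$. Finite volume alone does give an analogue of Hall's interval, in every dimension. Write $M_P^*$ for the essential supremum of $m$ with respect to Haar measure.

\begin{thm}\label{hall}
If $P$ is isotropic and $V_P<\infty$, then
$$[0,M_P^*)\subset\Spec(P),\qquad\text{and}\qquad M_P^*\geq\left(2\zeta(k)/V_P\right)^{n/k}.$$
\end{thm}

The inequality here is the Minkowski--Hlawka bound. The volume is finite in the whole range $n>k$, both for nonsingular forms and for decomposable forms of non-zero discriminant. In those degrees $n>k$ that Theorems \ref{decomposable} and \ref{generic} leave out, we therefore obtain an initial interval, but we do not decide whether it is the whole spectrum.

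The closest earlier work is \cite{Kotsovolis}, and we take two ideas from it. One is to show that, at suitable small scales, most perturbations of a lattice nearly preserve its minimum (Sections 5 and 6 there). The other is to perturb a binary form while fixing one root (Section 8 there). We find the scales by gap principles instead of continued fractions, and we reach exact values by a short topological lemma. Theorem \ref{old} is not used in our proofs. Interval results are also known for other Diophantine spectra, such as the higher dimensional Dirichlet and Lagrange spectra \cite{AW,CWZ,Kleinbock}; our arguments do not depend on them.

The sections are arranged as follows.
\begin{itemize}
\item In Section \ref{prelim}, we recall the facts we need about lattices and prove the topological lemma.
\item In Section \ref{secbinary}, we prove Theorem \ref{binary} by moving along a single horocycle.
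\item In Section \ref{seccriterion}, we reduce the intermediate value property to an estimate for the small values of $P$ on one lattice.
\item In Sections \ref{secdecomposable} and \ref{secgeneric}, we prove this estimate for decomposable forms and for almost all forms.
\item In Section \ref{sechall}, we prove Theorem \ref{hall}.
\end{itemize}

\section{Preliminaries on Star Bodies and Semicontinuity}\label{prelim}

Let $G=\SL_k(\R)$ and let $X=G/\SL_k(\Z)$ be the space of unimodular lattices. We write $\mu$ for the invariant probability measure on $X$ and for the corresponding Haar measure on $G$. Lebesgue measure is $\lambda$, and $B(v,r)$ is a closed Euclidean ball.

Locally $m$ is an infimum of continuous functions, so it is upper semicontinuous. By Mahler's compactness theorem the sets $\{m\geq t\}$, $t>0$, are compact, so extremal lattices exist. If $P$ is isotropic, an arbitrarily small rotation of a lattice carries one of its non-zero vectors to a zero of $P$. Thus $\{m=0\}$ is dense in $X$.

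\begin{thm}[Siegel \cite{Siegel}, Rogers \cite{Rogers}]\label{meanvalue}
Let $A,B\subset\R^k$ be Borel sets of finite measure. The $\mu$-average number of primitive vectors of $\Lambda$ in $A$ is $\lambda(A)/\zeta(k)$. If $k\geq3$, the average number of linearly independent pairs in $(\Lambda\cap A)\times(\Lambda\cap B)$ is $\lambda(A)\lambda(B)$.
\end{thm}

Primitive vectors come in pairs $\pm v$, so $\mu\{m<t\}\leq t^{k/n}V_P/(2\zeta(k))$. Hence
\begin{equation}\label{MH}
M_P\geq M_P^*\geq(2\zeta(k)/V_P)^{n/k}.
\end{equation}

A Borel subset $S$ of a smooth manifold has \textit{lower density zero} at $x$ if, in a chart,
$$\liminf_{\delta\to0}\frac{\lambda(S\cap B(x,\delta))}{\lambda(B(x,\delta))}=0.$$
This does not depend on the chart. The next lemma is in the spirit of Young's criterion \cite{Young} for a function of one variable to take all intermediate values.

\begin{lemma}\label{IVT}
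Let $f$ be upper semicontinuous on a connected smooth manifold, and suppose that $f$ takes values on both sides of $t$. If $\{f<t\}$ has lower density zero at every point where $f>t$, then $f$ takes the value $t$.
\end{lemma}

\begin{proof}
The set $A=\{f\geq t\}$ is closed, non-empty and proper, so it has a boundary point. Work in a chart around that point, and choose $z\notin A$ very close to it. Let $x$ be a point of $A$ nearest to $z$. The open ball with center $z$ and radius $|x-z|$ lies in $\{f<t\}$ and has density $1/2$ at $x$. So $f(x)>t$ is impossible, and $f(x)=t$.
\end{proof}

\section{The star body problem for arbitrary binary forms}\label{secbinary}

Let $P$ be an isotropic binary form. After a rotation we may assume that $y$ is a real linear factor of the largest multiplicity $r\geq1$. By Minkowski's theorem, for each $T\geq1$ every unimodular lattice has a non-zero vector with
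\begin{equation}\label{mink}
|x|\leq T,\qquad |y|\leq 1/T.
\end{equation}
At this vector $|P|\ll T^{n-2r}$, which proves part (1) of Theorem \ref{binary}. Part (2) holds because $Q$ is $\SL_2(\R)$-equivalent to $\sqrt D\,xy$.

For the rest of the section we are in case (3). Then $r\leq n/2$, and $q(z)=P(z,1)$ has degree $n-r$. Every real root of $q$ has multiplicity less than $n/2$, since otherwise we would be in case (2). Put $u_s(x,y)=(x+sy,y)$. For $v=(x_v,y_v)$ with $y_v\neq0$ and $z_v=x_v/y_v$, we have
\begin{equation}\label{shear}
|P(u_sv)|=|y_v|^n\,|q(z_v+s)|.
\end{equation}
The point of using $u_s$ is that it fixes the factor $y$, the only real factor whose multiplicity can equal $n/2$.

\begin{lemma}\label{positive}
We have $M_P>0$.
\end{lemma}

\begin{proof}
Take a unimodular lattice $\Lambda$ with $|x_vy_v|\gg1$ for all $v\in\Lambda\setminus0$, and let $s\in[0,1]$. Fix $C$ large in terms of $q$. If $|z_v|\geq C$, then $x_v^2\geq C|x_vy_v|\gg1$ and
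$$|P(u_sv)|\gg|y_v|^n|z_v|^{n-r}=|x_vy_v|^r|x_v|^{n-2r}\gg1.$$
If $|z_v|<C$, then $|y_v|\asymp|v|$. The real roots of $q$ have multiplicity at most $(n-1)/2$, so $\lambda\{z:|q(z)|<\eta\}\ll\eta^{2/(n-1)}$ for $\eta\leq1$. For small $t>0$, \eqref{shear} now gives
$$\lambda\{s\in[0,1]:m(u_s\Lambda)<t\}\ll t^{2/(n-1)}\sum_{v\in\Lambda\setminus0}|v|^{-2n/(n-1)}.$$
The series converges, so the left side is less than $1$ when $t$ is small enough.
\end{proof}

\begin{lemma}\label{horocycle}
If $m(\Lambda)>t>0$, then $\{s:m(u_s\Lambda)<t\}$ has lower density zero at $s=0$.
\end{lemma}

\begin{proof}
Implied constants may depend on $P$, $\Lambda$ and $t$. No non-zero vector of $\Lambda$ has $y_v=0$, so it suffices to consider primitive $v$ with $y_v>0$. Two distinct such vectors satisfy
\begin{equation}\label{separation}
|z_v-z_{v'}|\geq\frac1{y_vy_{v'}}.
\end{equation}
Choose $C>1$ with $(1-1/C)^nm(\Lambda)>t$. Let $\delta$ be small and $|s|\leq\delta$. If $z_v$ is at distance at least $C\delta$ from every complex root of $q$, then $|P(u_sv)|\geq(1-1/C)^n|P(v)|>t$. Hence only the sets
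$$V_\rho(\delta)=\{v:|z_v-\rho|<C\delta\},\qquad \rho\text{ a real root of }q,$$
matter. Let $\rho$ have multiplicity $j$, and put $\kappa=n/j>2$. For $v\in V_\rho(\delta)$ we have $|P(u_sv)|\asymp y_v^n|z_v+s-\rho|^j$. Since $|P(v)|>t$, it follows that
\begin{equation}\label{width}
|z_v-\rho|\gg y_v^{-\kappa},\qquad \lambda\{|s|\leq\delta:|P(u_sv)|<t\}\ll y_v^{-\kappa}.
\end{equation}

List the second coordinates of the vectors in $V_\rho(\delta)$ as $y_1\leq y_2\leq\cdots$. Among the first $N\geq2$ vectors, two have slopes $z_v$ within $2C\delta/(N-1)$ of each other. By \eqref{separation}, $y_N^2\geq(N-1)/(2C\delta)$, and so
\begin{equation}\label{tail}
\sum_{N\geq2}y_N^{-\kappa}\ll\delta^{\kappa/2}=o(\delta).
\end{equation}

It remains to control $y_1$. Fix $\epsilon>0$, and call $\delta$ \textit{bad for $\rho$} if some $v\in V_\rho(\delta)$ has $y_v^{-\kappa}\geq\epsilon\delta$. Suppose that $\delta'<\delta$ are both bad for $\rho$, with vectors $v'$ and $v$.
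\begin{itemize}
\item If $v=v'$, then \eqref{width} gives $\delta'\gg|z_v-\rho|\gg\epsilon\delta$.
\item If $v\neq v'$, then \eqref{separation} gives $2C\delta\geq(\epsilon\delta')^{2/\kappa}$, so $\delta'\ll_\epsilon\delta^{\kappa/2}$.
\end{itemize}
Consider $K$ consecutive scales $2^{-i}$, $i_0\leq i<i_0+K$. If $i_0$ is large in terms of $K$ and $\epsilon$, the second alternative cannot occur among them. The number of these scales that are bad for some root is then $O_\epsilon(1)$, independently of $K$. Taking $K$ large, we find arbitrarily small $\delta$ that are bad for no root. For these, \eqref{width} and \eqref{tail} give
$$\lambda\{|s|\leq\delta:m(u_s\Lambda)<t\}\ll\epsilon\delta+o(\delta).$$
As $\epsilon$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{binary}(3)]
Let $\Lambda$ be extremal and put $f(s)=m(u_s\Lambda)$, so that $f(0)=M_P>0$ by Lemma \ref{positive}. By \eqref{mink}, $\Lambda$ has vectors with $y_v\neq 0$ arbitrarily small, and $f(-z_v)\leq|q(0)||y_v|^n$. Thus $\inf f=0$. Let $0<t<M_P$. Lemma \ref{horocycle}, applied to the lattices $u_s\Lambda$, verifies the hypothesis of Lemma \ref{IVT}, so $f$ takes the value $t$. Finally $0\in\Spec(P)$ because $P$ is isotropic.
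\end{proof}

\section{Small values and the density of admissible lattices}\label{seccriterion}

We return to $k\geq2$ variables and perturb by the whole group $G$. The following is a local form of the $(C,\alpha)$-good property of Kleinbock and Margulis \cite{KM}.

\begin{defn}
The form $P$ is \textit{$\sigma$-good} if there are $C,\delta_0>0$ such that
$$\lambda\{y\in B:|P(y)|<t\}\leq C\left(\frac{t}{\sup_B|P|}\right)^{\sigma}\lambda(B)$$
for all $t>0$ and all balls $B=B(v,\delta|v|)$ with $v\neq0$ and $0<\delta\leq\delta_0$.
\end{defn}

If $P$ is $\sigma$-good with $\sigma>k/n$, then $|P|^{-k/n}$ is locally integrable away from the origin. Hence $V_P=\frac1k\int_{S^{k-1}}|P|^{-k/n}$ is finite, and $M_P>0$ by \eqref{MH}.

\begin{prop}\label{criterion}
Let $P$ be $\sigma$-good with $\sigma>k/n$. Suppose that every $\Lambda\in X$ with $m(\Lambda)>0$ satisfies
$$Z_\Lambda(R):=\sum_{v\in\Lambda,\ 0<|v|\leq R}|P(v)|^{-\sigma}=o(\log R)\qquad(R\to\infty).$$
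Then $P$ has the intermediate value property.
\end{prop}

\begin{proof}
Let $m(\Lambda)>t>0$. By Lemma \ref{IVT}, it suffices to show that $\{m<t\}$ has lower density zero at $\Lambda$. Put $\mathcal O_\delta=\{g\in G:\|g-I\|\leq\delta\}$, using the operator norm, and for $v\in\Lambda\setminus0$ define
$$p_v(\delta)=\frac{\mu\{g\in\mathcal O_\delta:|P(gv)|<t\}}{\mu(\mathcal O_\delta)},\qquad
\omega_v(\delta)=\sup_{|h|\leq\delta|v|}|P(v+h)-P(v)|.$$
We will show that $\liminf_{\delta\to0}\sum_vp_v(\delta)=0$. Implied constants may depend on $P$, $\Lambda$ and $t$.

For small $\delta$ and any Borel set $S\subset B(v,\delta|v|)$, the proportion of $g\in\mathcal O_\delta$ with $gv\in S$ is $O(\lambda(S)/(\delta|v|)^k)$. Indeed, by scaling and conjugating by a rotation we may take $v=e_1$. The map $g\mapsto ge_1$ is a submersion, hence a coordinate projection in a suitable chart at $I$, and the bound follows from Fubini's theorem. As $\sup_{B(v,\delta|v|)}|P|\geq\omega_v(\delta)/2$, goodness gives
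\begin{equation}\label{pv}
p_v(\delta)\ll\omega_v(\delta)^{-\sigma}\qquad(\delta\leq2^{-j_0}),
\end{equation}
with $j_0$ independent of $v$.

All norms on polynomials of degree at most $n$ are equivalent. Therefore $\omega_v(\delta)\asymp\sum_{i=1}^n(\delta|v|)^i\|D^iP(v)\|$. Since $D^nP$ is a non-zero constant, we obtain
\begin{equation}\label{osc}
\omega_v(\delta)\gg(\delta|v|)^n,\qquad \omega_v(\delta)\gg\frac{\delta}{\delta'}\,\omega_v(\delta')\quad\text{for }\delta'\leq\delta.
\end{equation}

Fix $J>j_0$. Given $v$, let $j_v$ be the largest $j\in[j_0,J]$ with $p_v(2^{-j})>0$, if there is one. Then
$$\omega_v(2^{-j_v})\geq|P(v)|-t\geq(1-t/m(\Lambda))|P(v)|.$$
By \eqref{pv} and the second bound in \eqref{osc},
$$\sum_{j=j_0}^Jp_v(2^{-j})\ll\sum_{j\leq j_v}\left(2^{j_v-j}|P(v)|\right)^{-\sigma}\ll|P(v)|^{-\sigma}.$$
We use this for $|v|\leq R$. For $|v|>R$ we use \eqref{pv} with the first bound in \eqref{osc}. Together they give
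$$\sum_{j=j_0}^J\ \sum_{v\in\Lambda\setminus0}p_v(2^{-j})\ll Z_\Lambda(R)+2^{Jn\sigma}R^{k-n\sigma}.$$
With $R=2^{Jn\sigma/(n\sigma-k)}$ the right side is $o(J)$. So the inner sum tends to zero along a subsequence of $j$.
\end{proof}

\section{The spectrum of decomposable forms}\label{secdecomposable}

Let $P$ be real and decomposable. Changing its sign if necessary, write $P=L_1\cdots L_n$, where complex conjugation permutes the $L_i$ by an involution of the indices. Put $L=(L_1,\dots,L_n):\CC^k\to\CC^n$. For $J\subset\{1,\dots,n\}$, let $\rk(J)$ be the rank of $\{L_i\}_{i\in J}$, let $1_J$ be the indicator vector of $J$, and let $\CC^J$ be the corresponding coordinate subspace. Finally, set
$$\mathfrak a=\Big\{s\in\R^n:\sum_i s_i=0\Big\},\qquad\Delta_s=\mathrm{diag}(e^{s_1},\dots,e^{s_n}).$$

We estimate $Z_\Lambda$ by a gap principle of the kind used by Schmidt \cite{Schmidt} and Thunder \cite{Thunder1,Thunder2} for integral forms; a coprimality condition related to (ii) appears in \cite{Thunder2}. Our forms have arbitrary real coefficients, and the main task is to make the gap principle uniform over all sublattices.

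\subsection{Covolumes of sublattices}

In this subsection and the next, assume (i) or (ii) of Theorem \ref{decomposable}. Fix $\Lambda$ with $m(\Lambda)>0$, and scale $P$ so that $m(\Lambda)=1$. Then
\begin{equation}\label{short}
\|\Delta_sLv\|\geq|P(v)|^{1/n}\geq1\qquad(s\in\mathfrak a,\ v\in\Lambda\setminus0).
\end{equation}
Let $\Gamma\subset\Lambda$ be a subgroup with basis $v_1,\dots,v_w$, where $w\geq1$. Define
$$f_\Gamma(s)=\log\|\Delta_sLv_1\wedge\dots\wedge\Delta_sLv_w\|=\frac12\log\sum_{|I|=w}|p_I|^2e^{2s_I}.$$
Here the $p_I$ are the coordinates of $Lv_1\wedge\dots\wedge Lv_w\in\bigwedge^w\CC^n$, and $s_I=\sum_{i\in I}s_i$. We claim that
\begin{equation}\label{below}
f_\Gamma(s)\geq-C_0\qquad(s\in\mathfrak a),
\end{equation}
where $C_0$ depends only on $k$. Suppose first that $s$ is fixed by the involution $s\mapsto\bar s$ induced by conjugation. Then the Gram matrix of the vectors $\Delta_sLv_i$ is real and has determinant $e^{2f_\Gamma(s)}$, so \eqref{below} follows from \eqref{short} and Minkowski's theorem. In general $f_\Gamma$ is convex and $f_\Gamma(s)=f_\Gamma(\bar s)$, so $f_\Gamma(s)\geq f_\Gamma((s+\bar s)/2)$. This proves \eqref{below}. Taking $\Gamma=\Lambda$, we see in particular that $L$ is injective.

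The next lemma combines compactness with a convexity argument of Kempf--Ness type \cite{KN}.

\begin{lemma}\label{growth}
There is $c>0$ such that every non-zero subgroup $\Gamma\subset\Lambda$ has a point $s_\Gamma\in\mathfrak a$ with
$$f_\Gamma(s)\geq c|s-s_\Gamma|-C_0\qquad\text{whenever }s\in\mathfrak a,\ |s-s_\Gamma|\geq1.$$
\end{lemma}

\begin{proof}
It suffices to find $c>0$ such that, for all $\Gamma$, all $s\in\mathfrak a$ and all unit vectors $u\in\mathfrak a$,
$$f_\Gamma(s)\leq\inf f_\Gamma+c\quad\Longrightarrow\quad f_\Gamma(s+u)\geq f_\Gamma(s)+c.$$
Indeed, by convexity and \eqref{below}, any $s$ satisfying the left inequality can then serve as $s_\Gamma$.

Suppose that this fails for $c=1/\nu$, $\nu=1,2,\dots$, with data $\Gamma_\nu,s_\nu,u_\nu$. Let $E_\nu\subset\CC^n$ be the complex span of $\Delta_{s_\nu}L\Gamma_\nu$. After passing to a subsequence, we may assume the following: the rank $w$ is constant; $u_\nu\to u$; the smallest coordinate of $s_\nu$ always occurs at the same index $i_0$; and unit Pl\"ucker vectors of the $E_\nu$ converge to a unit Pl\"ucker vector $\pi$ of a subspace $E$. In the limit,
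\begin{equation}\label{minimal}
\|\Delta_s\pi\|\geq1\quad\text{for all }s\in\mathfrak a,\qquad\|\Delta_u\pi\|=1.
\end{equation}
The function $\tau\mapsto\sum_I|\pi_I|^2e^{2\tau u_I}$ is therefore minimal at both $0$ and $1$, so it is not strictly convex. Hence $u_I=0$ whenever $\pi_I\neq0$, and $\Delta_uE=E$.

Let $J=\{i:u_i=u_{i_0}\}$. Its complement $J'$ is non-empty, since $u\in\mathfrak a\setminus0$. The invariant subspace $E$ splits as
$$E=(E\cap\CC^J)\oplus(E\cap\CC^{J'}),$$
with summands of dimensions $r$ and $w-r$, say. Apply \eqref{minimal} to all real multiples of $1_J/|J|-1_{J'}/|J'|$. This gives $r/|J|=(w-r)/|J'|$, so that
$$\frac{|J'|}{n}=\frac{w-r}{w}=\frac{l}{a}$$
for coprime integers $0<l<a$. Thus $a$ divides both $n$ and $w$, and $2\leq a\leq k$. This contradicts (ii).

Now assume (i), so that $n>k$. Let $h_i$ be the image of the $i$-th standard basis vector in $\CC^n/L(\CC^k)$, a space of dimension $n-k$. Any $n-k$ of the $h_i$ are independent, because a vector of $L(\CC^k)$ with $k$ vanishing coordinates is zero. Every $x\in E_\nu$ satisfies
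$$\sum_ie^{s_{\nu,i_0}-s_{\nu,i}}x_ih_i=0.$$
Along a further subsequence the coefficients converge to numbers $\beta_i\in[0,1]$, with $\beta_{i_0}=1$. So $E$ lies in the kernel of $\Phi(x)=\sum_i\beta_ix_ih_i$.

The coordinate $x_{i_0}$ does not vanish identically on $E$. If it did, the vector $s=n1_{\{i_0\}}-(1,\dots,1)$ would give $\|\Delta_s\pi\|=e^{-w}$, contrary to \eqref{minimal}. Hence there is $x\in E\cap\CC^J$ with $x_{i_0}\neq0$. The relation $\Phi(x)=0$ is non-trivial, so more than $n-k$ indices $i\in J$ have $\beta_i\neq0$. Consequently the restriction of $\Phi$ to $\CC^J$ is surjective, and $r\leq|J|-(n-k)=k-|J'|$.

Write $n=ab$. Then $|J'|=lb$ and $r=(a-l)w/a\geq a-l$, so
$$k\geq r+|J'|\geq a+l(b-1)\geq a+b-1.$$
This contradicts (i).
\end{proof}

\subsection{Counting small values}

\begin{lemma}\label{counting}
For $T\geq2$ and $R\geq 100$,
$$\#\{v\in\Lambda\setminus 0:|v|\leq R,\ |P(v)|\leq T\}\ll T^{k/n}(\log T)^n(\log\log R)^k.$$
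\end{lemma}

\begin{proof}
For $v\in\Lambda\setminus0$ define $s(v)\in\mathfrak a$ by $s(v)_i=\frac1n\log|P(v)|-\log|L_i(v)|$. All coordinates of $\Delta_{s(v)}Lv$ have modulus $|P(v)|^{1/n}$. So the vectors being counted satisfy
\begin{equation}\label{box}
\|\Delta_sLv\|\leq\sqrt n\,e^{|s-s(v)|}\,T^{1/n}\qquad(s\in\mathfrak a).
\end{equation}
Since $|P(v)|\geq1$, they also satisfy $R^{1-n}\ll|L_i(v)|\ll R$, and hence $|s(v)|\ll\log R$.

Let $N_w$ be the largest number of these vectors lying in one subgroup of rank at most $w$, so that $N_0=0$. The lemma follows from the recursion
\begin{equation}\label{recursion}
N_w\ll T^{k/n}(\log T)^n+(\log\log R)N_{w-1}.
\end{equation}
To prove it, let $\Gamma$ have rank $w$, and put $D_0=C_1\log T$ with $C_1$ a large constant.

The ball $|s-s_\Gamma|\leq D_0$ is covered by $O((\log T)^n)$ unit balls. Let $s$ be the center of one of them. By \eqref{short}, $\Delta_sL\Lambda$ is a $1$-separated subset of a real space of dimension $k$. By \eqref{box}, only $O(T^{k/n})$ of our vectors have $s(v)$ in this unit ball. This accounts for the first term of \eqref{recursion}.

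For the remaining $v\in\Gamma$, the point $s(v)$ lies in a shell $D\leq|s-s_\Gamma|<2D$ with $D=2^jD_0$, $j\geq0$. Wherever $s_\Gamma$ is, the distances $|s(v)-s_\Gamma|$ lie in an interval of length $O(\log R)$. So only $O(\log\log R)$ shells occur. Cover each shell by $O(1)$ balls of radius $cD/(2k)$ with centers in the shell. Suppose that $w$ linearly independent vectors under consideration have $s(v)$ in one such ball, with center $s$. They generate a subgroup of finite index in $\Gamma$. Lemma \ref{growth}, Hadamard's inequality and \eqref{box} give
$$cD-C_0\leq f_\Gamma(s)\leq\frac{cD}2+k\log\left(\sqrt n\,T^{1/n}\right).$$
This is false if $C_1$ is large enough, independently of $\Gamma$, $T$ and $R$. Each ball therefore accounts for at most $N_{w-1}$ vectors, which proves \eqref{recursion}.
\end{proof}

\subsection{Sublevel sets and the intermediate value property}

\begin{lemma}\label{gooddec}
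Suppose that $L$ is injective and that
\begin{equation}\label{stable}
\rk(J)>k|J|/n\qquad\text{whenever }0<|J|<n.
\end{equation}
Then $P$ is $\sigma$-good for some $\sigma>k/n$.
\end{lemma}

\begin{proof}
Choose $\sigma>k/n$ and $\gamma>0$ with $\rk(J)\geq\sigma|J|+\gamma$ whenever $0<|J|<n$. We may assume that each $L_i$ has norm $1$ and that $B=B(v,\delta)$ with $|v|=1$. As $L$ is injective, $I=\{i:|L_i(v)|\leq2\delta\}$ is a proper subset of the indices once $\delta\leq\delta_0$. For $i\notin I$ we have $|L_i|\asymp|L_i(v)|$ on $B$. For $i\in I$, the affine function $\ell_i(h)=L_i(v+\delta h)/(3\delta)$ has modulus at most $1$ on the unit ball. Hence
$$\frac{\sup_B|P|}{|P(v+\delta h)|}\ll\prod_{i\in I}|\ell_i(h)|^{-1}\qquad(|h|\leq1).$$
By Markov's inequality, it suffices to bound $\int_{|h|\leq1}\prod_{i\in I}|\ell_i(h)|^{-\sigma}dh$ uniformly.

For non-negative integers $(d_i)_{i\in I}$, let $S$ be the part of the unit ball where $2^{-d_i-1}<|\ell_i|\leq2^{-d_i}$ for all $i\in I$. Put $J_j=\{i\in I:d_i\geq j\}$ for $j\geq1$. These sets are nested, so there is $I_0\subset J_1$ such that each $I_0\cap J_j$ indexes a basis of the span of $\{L_i\}_{i\in J_j}$. A difference $h$ of two points of $S$ has $|h|\leq2$ and $|L_i(h)|\ll2^{-d_i}$ for $i\in I_0$. Completing $\{L_i\}_{i\in I_0}$ to a basis of the complex linear forms, we see that any $k$ such differences have determinant $O(\prod_{i\in I_0}2^{-d_i})$. The volume of a bounded set is at most a constant times the supremum of the volumes of simplices with vertices in it. Therefore
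$$\lambda(S)\ll\prod_{i\in I_0}2^{-d_i}=\prod_{j\geq1}2^{-\rk(J_j)}.$$
The contribution of $S$ to the integral is thus
$$\ll\prod_{j\geq1}2^{\sigma|J_j|-\rk(J_j)}\leq2^{-\gamma\max_id_i},$$
and this is summable over all $(d_i)$.
\end{proof}

If $P$ has non-zero discriminant and $n>k$, then $\rk(J)=\min(|J|,k)$ and \eqref{stable} holds. In particular $V_P<\infty$, as was shown by Bean and Thunder \cite{BT}.

\begin{proof}[Proof of Theorem \ref{decomposable}]
In case (i), Lemma \ref{gooddec} applies by the remark just made, and $M_P>0$ by \eqref{MH}.

In case (ii) there is nothing to prove if $m$ vanishes identically, so let $m(\Lambda)>0$. Then $L$ is injective. For $\Gamma=\Lambda$, a coordinate $p_I$ can be non-zero only if $|I\cap J|\leq\rk(J)$. For $\tau>0$ this gives
$$f_\Lambda\Big(\tau1_J-\tau\tfrac{|J|}n(1,\dots,1)\Big)\leq\tau\Big(\rk(J)-\tfrac{k|J|}n\Big)+O(1).$$
By \eqref{below}, $\rk(J)\geq k|J|/n$. Equality is impossible for $0<|J|<n$, because $k$ and $n$ are coprime. So Lemma \ref{gooddec} applies here too.

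In both cases $P$ is $\sigma$-good for some $\sigma>k/n$. For every $\Lambda$ with $m(\Lambda)>0$, Lemma \ref{counting} with $T=2^j$ gives
$$Z_\Lambda(R)\ll(\log\log R)^k\sum_{j\geq1}j^n2^{j(k/n-\sigma)}\ll(\log\log R)^k.$$
Proposition \ref{criterion} completes the proof.
\end{proof}

\subsection{The case of ternary quartics}

The first excluded pair with $n>k$ is $(k,n)=(3,4)$. It is a real exception to the intermediate value property.

\begin{prop}\label{quartic}
Let $\alpha=(1+\sqrt5)/2$ and $\beta=1+\sqrt2$, and let $P(x,y,z)$ be the norm of $x+\alpha y+\beta z$ from $\Q(\sqrt2,\sqrt5)$ to $\Q$. Then $P$ has non-zero discriminant and $m(\Z^3)=1$. There is $\eta>0$ such that $m(g\Z^3)\leq1-\eta$ for all $g\neq I$ sufficiently close to $I$ in $\SL_3(\R)$.
\end{prop}

\begin{proof}
The four conjugates of $(\alpha,\beta)$ are the vertices of a rectangle, so any three linear factors of $P$ are independent. The norm of a non-zero algebraic integer is a non-zero integer and $P(1,0,0)=1$, so $m(\Z^3)=1$.

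On each of the planes $z=0$ and $y=0$, the form $P$ is the square of an indefinite quadratic form and vanishes on two lines. Any three of these four lines are independent. An element of $\SL_3(\R)$ preserving all four is therefore scalar, and equals $I$.

So $g\neq I$ moves one of the lines, say $\R\xi$. Let $\R\xi'$ be the other line in the same plane, normalized by $\xi+\xi'=(1,0,0)$. Let $\theta\in\{\alpha,\beta\}$ be the unit belonging to that plane; its conjugate is $-1/\theta$. For $j\geq0$ the vector
$$v_j=\theta^j\xi+(-\theta)^{-j}\xi'$$
represents one of the units $\pm\theta^{\pm j}$, so it lies in $\Z^3$. Number the factors so that $L_1,L_2$ vanish at $\xi$ and equal $1$ at $\xi'$, while $L_3,L_4$ vanish at $\xi'$ and equal $1$ at $\xi$. Put $c_i=L_i(g\xi)/L_i(g\xi')$ for $i=1,2$. Then $(c_1,c_2)\neq(0,0)$, and $c_i\to0$ as $g\to I$. Uniformly in $j\geq0$,
$$|P(gv_j)|=(1+o(1))\,|(1+t_1)(1+t_2)|,\qquad t_i=c_i(-\theta^2)^j.$$
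Two consecutive values of $j$ satisfy $\theta^{-4}/2<\max|t_i|\leq1/2$, and for one of them $t_1+t_2\leq0$. Since $\log(1+t)\leq t-t^2/4$ for $|t|\leq1/2$, this $j$ gives $|P(gv_j)|\leq(1+o(1))\exp(-\theta^{-8}/16)$.
\end{proof}

This is a local statement. It does not show that $\Spec(P)$ has a gap.

\section{The spectrum of almost every form}\label{secgeneric}

\begin{lemma}\label{goodsmooth}
If $\nabla P$ does not vanish on $\R^k\setminus0$, then $P$ is $1$-good.
\end{lemma}

\begin{proof}
Let $B=B(v,\delta)$ with $|v|=1$ and $\delta$ small. Put $S=\sup_B|P|$, and let $A$ be a Lipschitz constant for $P$ on $B(0,2)$. If $S\geq4A\delta$, then $|P|\geq S/2$ on $B$, and the required inequality holds with $C=2$. Suppose $S<4A\delta$. The derivative of $P$ in the direction of $\nabla P(v)$ is $\gg1$ throughout $B$. Integrating along lines in this direction, we get $\lambda\{y\in B:|P(y)|<t\}\ll t\delta^{k-1}\ll(t/S)\lambda(B)$.
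\end{proof}

The hypothesis holds for almost every form. To estimate $Z_\Lambda$, we show that no lattice has many primitive vectors of comparable logarithmic size very close to the cone $P=0$. The idea is that such vectors would impose more conditions on $P$ than the lattice has parameters. To find independent conditions we use the following result.

\begin{thm}[Lovitz--Petrov, splitting theorem \cite{LP}]\label{splitting}
Let $d\geq2$, and let $\mathcal E$ be a finite family of at least two non-zero tensors $x_{i,1}\otimes\dots\otimes x_{i,d}$. Put $w_j=\dim\mathrm{span}\{x_{i,j}\}_i$. If $\dim\mathrm{span}\,\mathcal E\leq\sum_{j=1}^d(w_j-1)$, then $\mathcal E$ can be partitioned into two non-empty families whose spans intersect trivially.
\end{thm}

For the rest of this section let $n\geq9k$, and put
$$d=4k-4,\qquad N=\binom{d+k-1}{d},\qquad\tau=8k-\tfrac12<n-k.$$

\begin{lemma}\label{circuit}
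Any $N+1$ pairwise non-proportional non-zero vectors in $\R^k$ include vectors $x_1,\dots,x_K$, spanning a space of dimension $w\geq2$, such that the tensors $x_i^{\otimes d}$ are linearly independent and $d(w-1)+1\leq K\leq N$.
\end{lemma}

\begin{proof}
The symmetric tensors of order $d$ form a space of dimension $N$. So we can choose a minimal dependent family $x_0^{\otimes d},\dots,x_K^{\otimes d}$. Its span has dimension $K$, and by minimality it has no partition as in Theorem \ref{splitting}. If $x_0,\dots,x_K$ span a space of dimension $w'$, then $w'\geq2$ and $K\geq d(w'-1)+1$. Now omit $x_0$; the remaining vectors span a space of dimension $w$ with $2\leq w\leq w'$.
\end{proof}

\begin{prop}\label{few}
Almost every $P$ has the following property. For every $g\in G$ and every sufficiently large power of two $H$, the vectors
\begin{equation}\label{near}
x\in\Z^k,\qquad0<|x|\leq H,\qquad|P(gx)|\leq H^{-\tau}|x|^n
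\end{equation}
lie on at most $N$ lines through the origin.
\end{prop}

\begin{proof}
By taking countable unions, we may restrict $P$ to a fixed ball and $g$ to a fixed compact set $\Omega$. Implied constants may depend on both. By the Borel--Cantelli lemma, it suffices to prove the following for each $H$: the forms $P$ for which the conclusion fails for some $g\in\Omega$ have measure $O(H^{-1})$.

Put $\delta=H^{-\tau}$. If the conclusion fails, there are solutions $x_1,\dots,x_K$ of \eqref{near} as in Lemma \ref{circuit}. Fix $K$ and $w$. There are $O(H^{kw})$ choices for $w$ of the $x_i$ forming a basis of their span $W$, and then $O(H^w)$ choices for each other vector. So the number of possible tuples is
\begin{equation}\label{tuples}
O\big(H^{kw+w(K-w)}\big).
\end{equation}

Fix a tuple and put $u_i=x_i/|x_i|$. The normalized restrictions $g|_W/\|g|_W\|$, $g\in\Omega$, lie on a sphere of dimension $kw-1$, and $\|g|_W\|\asymp1$. Choose $O(\delta^{1-kw})$ elements $g_l\in\Omega$ whose normalized restrictions are $\delta$-dense among these. If $|P(gu_i)|\leq\delta$ for all $i$, then for some $l$ the form $Q=P\circ g_l$ satisfies
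\begin{equation}\label{slab}
\|Q\|\ll1,\qquad|Q(u_i)|\ll\delta\quad(1\leq i\leq K).
\end{equation}
The map $P\mapsto P\circ g_l$ preserves Lebesgue measure.

Identify forms with symmetric tensors, so that $Q(u)=\langle Q,u^{\otimes n}\rangle$. The set \eqref{slab} then has measure $O(\delta^K(\det A_n)^{-1/2})$, where $A_j$ denotes the Gram matrix $(\langle u_i,u_{i'}\rangle^j)_{i,i'}$. Oppenheim's inequality \cite[Section 7.8]{HJ} states that the entrywise product of positive semidefinite matrices $A$ and $B$ has determinant at least $\det A\prod_iB_{ii}$. Applied to $A_d$ and $A_{n-d}$, it gives
$$\det A_n\geq\det A_d=\frac{\det\big(\langle x_i,x_{i'}\rangle^d\big)}{\prod_i|x_i|^{2d}}\geq H^{-2dK}.$$
In the last step we used that the numerator is a positive integer, by the independence of the $x_i^{\otimes d}$.

Summing over $l$ and over the tuples \eqref{tuples}, we obtain total measure $O(H^F)$, where
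$$F=(d+w)K+w(k-w)-\tau(K-kw+1).$$
This decreases with $K$, so we may put $K=d(w-1)+1$. Then $F$ is a quadratic polynomial in $w$ with leading coefficient $d-1>0$. Its values at $w=2$ and $w=k$ are
$$-(k-1)\qquad\text{and}\qquad-(k+1)(k-2)(4k-7)-\tfrac12(3k^2-8k+6).$$
Both are at most $-1$. By convexity $F\leq-1$ for $2\leq w\leq k$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Almost every $P$ is $1$-good by Lemma \ref{goodsmooth}, so that $M_P>0$, and has the property in Proposition \ref{few}. Fix such a form, and let $\Lambda=g\Z^k$ with $m(\Lambda)>0$. The non-zero lattice points on one line through the origin contribute at most $2\zeta(n)/m(\Lambda)$ to $\sum|P(v)|^{-1}$. Put $\theta=\tau/(n-k)<1$. For every large power of two $H$,
$$\sum_{H^\theta<|x|\leq H}|P(gx)|^{-1}\leq\frac{2\zeta(n)N}{m(\Lambda)}+H^\tau\sum_{|x|>H^\theta}|x|^{-n}\ll1.$$
Apart from a fixed finite set, the vectors with $|gx|\leq R$ are covered by $O(\log\log R)$ such ranges. Hence $Z_\Lambda(R)\ll\log\log R$ with $\sigma=1$, and Proposition \ref{criterion} applies.
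\end{proof}

\section{Finite volume and intervals in the spectrum}\label{sechall}

For $k=2$, Theorem \ref{hall} follows from Theorem \ref{binary} and \eqref{MH}, since a power of an indefinite quadratic form has $V_P=\infty$. From now on let $k\geq3$, and let $P$ be isotropic with $V_P<\infty$. Write $N_B(\Lambda)$ for the number of primitive vectors of $\Lambda$ in $B$.

\begin{lemma}\label{equi}
Let $U\subset X$ be open and non-empty. If $B$ is a ball of radius at most $1$ whose center has norm $\rho\geq\rho_0(U)$, then
$$\int_UN_B\,d\mu\geq\tfrac14\,\mu(U)\lambda(B).$$
\end{lemma}

\begin{proof}
Using the interior of a fundamental domain, choose an open set $\Omega\subset G$ that maps injectively into $U$, and a compact set $\Omega'\subset\Omega$ with $\mu(\Omega')\geq\mu(U)/2$. Put
$$\phi(x)=\mu\{g\in\Omega:gx\in B\},\qquad\psi(x)=\mu\{g\in\Omega':gx\in B\}.$$
There is a neighborhood $\mathcal O$ of $I$ with $\Omega'\mathcal O\subset\Omega$. There is also $\epsilon>0$ such that $|y-x|\leq\epsilon|x|$ implies $y\in\mathcal Ox$. For such $x$ and $y$, right invariance of $\mu$ gives $\phi(x)\geq\psi(y)$.

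The function $\psi$ has integral $\mu(\Omega')\lambda(B)$ and is supported in a shell $C^{-1}\rho\leq|y|\leq C\rho$, with $C$ depending only on $\Omega'$. Cover the shell $C^{-1}\leq|y|\leq C$ by finitely many disjoint half-open cubes, so small that $|y-x|\leq\epsilon|x|$ for any $x,y$ in the same cube. Dilate these cubes by $\rho$. Primitive integer vectors have density $1/\zeta(k)>1/2$, so for large $\rho$ the number of them in each dilated cube is at least half its volume. Therefore
$$\int_UN_B\,d\mu\geq\sum_{x\in\Z^k\text{ primitive}}\phi(x)\geq\frac12\int\psi\,d\lambda\geq\frac14\mu(U)\lambda(B).\qedhere$$
\end{proof}

\begin{lemma}\label{step}
Let $U\subset X$ be open and let $0<t_1<t_2$. If $U\cap\{m>t_1\}$ has positive measure, then so does $U\cap\{t_1\leq m<t_2\}$.
\end{lemma}

\begin{proof}
Put $c=\mu(U\cap\{m>t_1\})$. Since $V_P<\infty$, we can choose $R$ so that the set $A=\{v:|v|>R,\ |P(v)|<t_1\}$ has measure less than $c/4$. Let $U'$ consist of the lattices in $U$ all of whose non-zero vectors of length at most $R$ satisfy $|P(v)|>t_1$. Then $U'$ is open and $\mu(U')\geq c$.

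As $P$ is isotropic, the open set $\{t_1<|P|<t_2\}$ is unbounded. By Lemma \ref{equi}, it contains a ball $B$ with
$$\int_{U'}N_B\,d\mu\geq\frac c4\lambda(B).$$
If $\Lambda\in U'$ and $m(\Lambda)<t_1$, then $\Lambda$ has a vector in $A$. This vector is linearly independent of each primitive $v\in\Lambda\cap B$, because $|P|>t_1$ on the non-zero integer multiples of $v$. Theorem \ref{meanvalue} gives
$$\int_{U'\cap\{m<t_1\}}N_B\,d\mu\leq\lambda(A)\lambda(B)<\frac c4\lambda(B).$$
So a set of lattices of positive measure in $U'$ has both $m\geq t_1$ and $N_B>0$. These lattices have $m<t_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hall}]
We already know \eqref{MH} and that $0\in\Spec(P)$. Let $0<t<M_P^*$, and let $Y$ be the support of the restriction of $\mu$ to $\{m>t\}$. This is a non-empty closed set, and $m\geq t$ on $Y$ by upper semicontinuity.

We claim that for each $t_2>t$ the relatively open set $Y\cap\{m<t_2\}$ is dense in $Y$. Let $U$ be an open set meeting $Y$. Then $U\cap\{m>t_1\}$ has positive measure for some $t_1\in(t,t_2)$. By Lemma \ref{step}, $U\cap\{t_1\leq m<t_2\}$ has positive measure. It lies in $\{m>t\}$, so it meets $Y$. This proves the claim.

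By Baire's theorem, some $\Lambda\in Y$ satisfies $m(\Lambda)<t+1/j$ for all $j\geq1$. For this lattice $m(\Lambda)=t$.
\end{proof}

The degrees left out by Theorems \ref{decomposable} and \ref{generic} lead to the following problem. Proposition \ref{quartic} shows that its first part cannot be settled by perturbing an arbitrary lattice.

\medskip
\noindent\textbf{Question:} \textit{Let $n>k\geq3$. Is the spectrum an interval for every decomposable form of degree $n$ and non-zero discriminant? Is it an interval for almost every form of degree $n$?}

\end{document}
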